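\documentclass[article,amsmath,amssymb,aps,prstab]{revtex4-1}

\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fS}{f_\mathrm{S}}
\newcommand{\fE}{f_\mathrm{E}}
\newcommand{\KS}{\K_\mathrm{S}}

\begin{document}

\title{Suris map and the highest order of integrable nonlinear Twiss parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article asks how closely a lattice with one thin nonlinear lens can be
approximated by an exactly integrable lattice of the same form.
McMillan mappings reproduce the sextupole and octupole components of the
force, which is the second order of perturbation theory.
We show that Suris mappings, with their frequency used as a free parameter,
reach the third order, and we give the parameters in closed form.
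For odd forces the error drops from $O(p^5)$ to $O(p^7)$ under an explicit
inequality.

In the other direction, we classify the forces that admit an analytic
invariant near an elliptic fixed point with nonzero twist, away from the
resonances of order three and four.
The force is assumed single-valued, on the complex plane or on a cylinder,
outside a set of zero capacity.
Nothing is assumed about the form of the invariant.
Only the McMillan--Suris family and one exceptional family occur.
Consequently, for a generic lens the third order is the highest attainable
in this class.
\end{abstract}

\maketitle

\section{Introduction}

Most symplectic mappings have no conserved quantity, and their orbits cannot
be written down.
A standard remedy is to replace the mapping by a nearby integrable one.
In accelerator physics the replacement is most useful when it has the same
structure as the original, so that it can be read as a modified lens in an
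unchanged linear lattice.
The simplest example is linearization, which leads to the Courant--Snyder
invariant~\cite{CS}.

The first nonlinear example is the McMillan map~\cite{McM}.
Zolkin, Nagaitsev and Morozov~\cite{ZNM} showed that its sextupole and
octupole versions capture the leading nonlinearity of a general one-lens map,
and they based nonlinear Twiss parameters on this fact.
The symmetric McMillan map captures both components at once~\cite{I,III}.
Approximate invariants are now available in every order~\cite{GI,GII,LXHN}.
However, as remarked in~\cite{I}, that construction gives the exact invariant
of another one-lens map only in the first two orders.

Here we go one order further and show that one cannot continue.
\begin{itemize}
\item[(i)] A generic one-lens map has an exactly integrable one-lens
approximation of third order (Proposition~\ref{p:third}).
\item[(ii)] A single-valued force with nonzero twist has a local analytic
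invariant only if it belongs to one of two explicit families
(Proposition~\ref{p:class}).
\item[(iii)] Generically, no integrable single-valued force gives the fourth
order (Proposition~\ref{p:opt}).
\end{itemize}

The mappings used in (i) are due to Suris~\cite{Suris}.
They served in~\cite{GII} as test cases for perturbation theory, with the
frequency scaled to unity, whereas we use the frequency to match the
decapole.
Suris classified families of forces whose invariant is affine in a small
parameter, so his theorem does not imply (ii).
The closest results we know are those of Fierobe and Tsodikovich~\cite{FT},
on small perturbations of weak periodic Suris potentials, and of Cima, Gasull
and Ma\~nosa~\cite{CGM}, who used resonant invariant curves to prove local
non-integrability for classes of rational forces.
Statement (ii) needs no smallness and allows transcendental forces.

Its proof borrows three ideas.
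Invariant curves are continued to complex rotation numbers, as
in~\cite{CMS}; complex continuation also underlies the recent rigidity
theorem for billiards~\cite{OAI}.
The degree of the force is bounded by a version of the argument of Ablowitz,
Halburd and Herbst~\cite{AHH}.
The remaining cases are sorted by following singularities, in the spirit
of~\cite{GRP,Hal}.
Section~\ref{s:maps} describes the integrable mappings,
Section~\ref{s:class} contains the classification, and Section~\ref{s:app}
gives the applications.

\section{\label{s:maps}Suris and exceptional mappings}

All mappings below are in {\it McMillan--Turaev form} (MT form),
\begin{equation}
\label{e:MT}
\M:\quad q'=p,\qquad p'=-q+f(p),\qquad
f(p)=a\,p+b\,p^2+c\,p^3+d\,p^4+e\,p^5+\ldots,
\end{equation}
with $f$ real-analytic near zero.
Unlike~\cite{ZNM}, we use no factorials in the coefficients.
Throughout the article
\[
|a|<2,\qquad a\neq 0,\qquad a\neq-1,
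\]
so the origin is elliptic and has no resonance of order four or less.
We write $r_3=a+1$ and $r_5=a^2+a-1$ for the resonant denominators of orders
three and five.
The tune shift at the origin is~\cite{III}
\begin{equation}
\label{e:tau}
2\pi\,\frac{\dd\nu}{\dd J}(0)=-\frac{\tau}{4-a^2},\qquad
\tau=3\,c+\frac{2\,(2a+1)\,b^2}{(2-a)\,r_3},
\end{equation}
and we call $\tau$ the {\it twist}.
A force is {\it integrable} if $\M$ has a nonconstant real-analytic invariant
in some neighborhood of the origin.

\subsection{Invariants of motion and their symmetries}

For real $\kappa=k^2$ put
\[
S(p)=\frac{\sinh kp}{k},\qquad
C(p)=\frac{2\,(\cosh kp-1)}{k^2},\qquad
G=1+B\,S+A\,C,\qquad H=a\,S-B\,C .
\]
We write the {\it Suris force} and its invariant as
\begin{eqnarray}
\label{e:fS}
\fS(p)&=&\frac{2}{k}\,\mathrm{artanh}\,\frac{k\,H(p)}{2\,G(p)},\\
\label{e:KS}
\KS(q,p)&=&C(q)+C(p)-a\,S(q)S(p)+B\,[C(q)S(p)+S(q)C(p)]+A\,C(q)C(p).
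\end{eqnarray}
Both are even in $k$.
They are of exponential type for $\kappa>0$ and of trigonometric type for
$\kappa<0$.
At $\kappa=0$ we have $S=p$, $C=p^2$ and $\fS=H/G$, which is the symmetric
McMillan map.

The {\it exceptional force} depends on $a$ and a real $k\neq0$:
\begin{equation}
\label{e:fE}
\fE(p)=\frac1k\,\log\frac{y\,(y+\sigma)}{\mu\,y^2-1},\qquad
y=\exp(kp),\qquad \mu=\frac{a}{a+1},\qquad \sigma=\mu-2 .
\end{equation}

\begin{proposition}
\label{p:inv}
The map with force $\fS$ preserves $\KS$.
With $x=\exp(kq)$, the map with force $\fE$ preserves
\[
\K_\mathrm{E}=\mu^2x^2y^2
+\left(\frac{y+\sigma}{x}-\frac{x+\sigma}{y}\right)^2
-2\mu\,(x^2+y^2)-2\mu\sigma\,(x+y).
\]
\end{proposition}

$\bigtriangleup$
Both functions are symmetric under $q\leftrightarrow p$, so it suffices to
check the reflection $q\to f(p)-q$.
At fixed $p$, the function $\KS=G(p)\,C(q)-H(p)\,S(q)+C(p)$ satisfies
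$\pd_q^2\KS=\kappa\,\KS+\mathrm{const}$.
By uniqueness for this differential equation, it is even about each of its
critical points.
The derivative $2\,G(p)\,S(q)-H(p)\cosh kq$ vanishes at $q=\fS(p)/2$, as
required.

For $\fE$ the reflection exchanges $x$ with
$\bar x=y\,(y+\sigma)/[x\,(\mu y^2-1)]$, and
\[
\K_\mathrm{E}=\left[(\mu y^2-1)(x+\bar x)-\sigma\right]^2/y^2
-4\mu\,y\,(y+\sigma).
\]
$\bigtriangledown$

The exceptional recurrence is of the non-QRT type with biquartic invariants
studied in~\cite{HBQC,KYH}, and we claim no novelty for its integrability.
We will need its first coefficients.
Differentiation gives $\fE'=1-t+2s$, where $t=-y/(y+\sigma)$ and
$s=\mu y^2/(1-\mu y^2)$ obey
\[
t'=k\,t\,(1+t),\qquad s'=2k\,s\,(1+s),\qquad t(0)=a+1,\qquad s(0)=a .
\]
Hence
\begin{equation}
\label{e:Ecoef}
b=\frac{k}{2}\,r_3\,(3a-2),\qquad
c=\frac{k^2}{6}\,r_3\,(14a^2+a-6),\qquad\text{and}\quad
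d=\frac59\,k^3\quad\text{if } a=\frac23 .
\end{equation}

\subsection{Multipole expansion}

\begin{proposition}
\label{p:exp}
Let $A_0=A-\kappa\,(a^2+2)/12$.
Then $\fS'(0)=a$, and the next coefficients of $\fS$ are
\begin{eqnarray}
\label{e:bc}
b&=&-r_3\,B,\qquad\qquad c\;=\;-B\,b-a\,A_0,\\
\label{e:d}
d&=&-B\,c-A_0\,b+\frac{\kappa}{12}\,r_5\,b,\\
\label{e:e}
e&=&-B\,d-A_0\,c
+\frac{\kappa}{12}\left[(a^2-1)\,c-(a^2+3a+1)\,B\,b\right]
+\frac{\kappa^2}{720}\,a\,(a^2-1)(4-a^2).
\end{eqnarray}
\end{proposition}

$\bigtriangleup$
Equation~(\ref{e:fS}) says that $G\,g=H$, where
$g=(2/k)\tanh(k\fS/2)=\fS-\kappa\fS^3/12+\kappa^2\fS^5/120-\ldots$
The coefficients of $g$ are $g_1=a$, $g_2=b$ and
\[
g_3=c-\frac{\kappa a^3}{12},\qquad
g_4=d-\frac{\kappa a^2b}{4},\qquad
g_5=e-\frac{\kappa\,(a^2c+a\,b^2)}{4}+\frac{\kappa^2a^5}{120}.
\]
Since $S=p+\kappa p^3/6+\kappa^2p^5/120+\ldots$ and
$C=p^2+\kappa p^4/12+\ldots$, the powers $p^2,\ldots,p^5$ give
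\[
\begin{array}{ll}
b+a\,B=-B,&
g_4+B\,g_3+A\,b+\kappa\,a\,B/6=-\kappa B/12,\\[0.15cm]
g_3+B\,b+a\,A=\kappa\,a/6,\qquad&
g_5+B\,g_4+A\,g_3+\kappa\,B\,b/6+\kappa\,a\,A/12=\kappa^2a/120 .
\end{array}
\]
We solve these in turn.
The equation for $g_4$ becomes
$d+B\,c+A_0\,b+\kappa B\,(a^3+2a^2-1)/12=0$, and $a^3+2a^2-1=r_3\,r_5$.
In the last equation we substitute $a\,A_0=-c-B\,b$ and $b^2=-r_3\,B\,b$.
$\bigtriangledown$

A Suris force with $b=0$ has $B=0$ and is therefore odd.
The exceptional force at $a=2/3$ has $b=0$, $c\neq0$ and $d\neq0$.
So an MT map with nonzero twist and an analytic invariant need not be a Suris
map.

\subsection{\label{s:rot}Invariant curves and rotation number}

Let $u=(2/k)\tanh(kq/2)$ and $v=(2/k)\tanh(kp/2)$.
Then $S(q)=u/(1-\kappa u^2/4)$ and $C(q)=u^2/(1-\kappa u^2/4)$, and the
level $\KS=h$ becomes
\[
\Gamma_h\,(u^2+v^2)-a\,u\,v+B\,u\,v\,(u+v)+A_h\,u^2v^2=h,\qquad
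\Gamma_h=1+\frac{\kappa h}{4},\quad
A_h=A-\frac{\kappa}{2}-\frac{\kappa^2h}{16}.
\]
On each level the Suris map thus acts as a McMillan map whose parameters
depend on the curve, as in Iatrou and Roberts~\cite{IR}, and the elliptic
parametrizations of~\cite{III} apply.
The discriminant with respect to $v$ is
\[
\mathcal P(u)=(B\,u^2-a\,u)^2-4\,(A_hu^2+B\,u+\Gamma_h)(\Gamma_hu^2-h),
\]
and the time of the Hamiltonian $\KS$ is
$\dd q/\pd_p\KS=\pm\,\dd u/\sqrt{\mathcal P}$.
For small $h>0$, let $u_-<0<u_+$ be the roots of $\mathcal P$ nearest to
zero.
The image of $u_-$ is
$u_-'=(a\,u_--B\,u_-^2)/[2\,(A_hu_-^2+B\,u_-+\Gamma_h)]$, so
\begin{equation}
\label{e:nu}
\nu(h)=\int_{u_-}^{u_-'}\frac{\dd u}{\sqrt{\mathcal P}}\Bigg/
\left(2\int_{u_-}^{u_+}\frac{\dd u}{\sqrt{\mathcal P}}\right),\qquad
\frac{\dd J}{\dd h}=\frac1\pi\int_{u_-}^{u_+}\frac{\dd u}{\sqrt{\mathcal P}} .
\end{equation}

\section{\label{s:class}Classification of integrable single-valued forces}

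A set in $\CC$ is {\it polar} if it has zero logarithmic capacity.
Countable sets are examples.
We call a force {\it single-valued} if one of the following germs continues
to a holomorphic function on $\CC\setminus E$, with $E$ closed and polar:
\begin{itemize}
\item[$(+)$] $R(x)=f(x)$ near $x=0$;
\item[$(\times)$] $R(x)=\exp[k\,f(k^{-1}\log x)]$ near $x=1$, for some complex
$k\neq0$.
\end{itemize}
The class contains every polynomial, entire or meromorphic force, as well as
$\fS$ and $\fE$.
With $x_j=q_j$ or $x_j=\exp(kq_j)$ respectively, orbits satisfy
\begin{equation}
\label{e:rec}
x_{j+1}*x_{j-1}=R(x_j),
\end{equation}
where $*$ is addition or multiplication.
In case $(\times)$ we include $0$ and the zeros of $R$ in $E$.

\begin{proposition}
\label{p:class}
A single-valued force with $\tau\neq0$ is integrable if and only if it is a
Suris force~(\ref{e:fS}) with real $A,B,\kappa$, or an exceptional
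force~(\ref{e:fE}).
In case $(+)$ it is a symmetric McMillan force.
\end{proposition}

Sufficiency is Proposition~\ref{p:inv}.
For the rest of this section $f$ is single-valued and integrable, and
$\tau\neq0$.
The quoted results (A1)--(A5) are stated in Appendix~\ref{a:tools}.

\subsection{Angle variable}

\begin{proposition}
\label{p:angle}
There are a disc $D\subset\CC$ with real center $h_*$, a nonconstant
holomorphic function $\lambda$ on $D$, and a function $x(z,h)$ holomorphic
for $1/\rho<|z|<\rho$, $h\in D$, such that near $|z|=1$
\begin{equation}
\label{e:fun}
x(\lambda z,h)*x(z/\lambda,h)=R(x(z,h)).
\end{equation}
Each $x(\cdot,h)$ is nonconstant and takes values outside $E$, and
$\lambda(h_*)$ is a root of unity.
\end{proposition}

$\bigtriangleup$
Let $\K$ be the invariant, with $\K(0,0)=0$.
It is constant on each of the curves given by (A1).
Near the origin, the zero set of $\K$ is either a single point or finitely
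many arcs that meet only there.
An arc would cross every sufficiently small invariant curve.
That curve would then lie in the zero set, which contains no small loop.
So the zero is isolated, and we may assume $\K>0$ around it.
The critical points of an analytic function near the origin all lie on its
zero level.
Hence the levels $\K=h$ with small $h>0$ are regular invariant circles.

The map preserves $\K$ and area, so it commutes with the Hamiltonian flow
of $\K$.
Let $\theta$ be the time of this flow, measured from an analytic transversal
and normalized to period $2\pi$.
Then $\M$ acts as $\theta\to\theta+2\pi\nu(h)$, and
\[
q(\theta+2\pi\nu,h)+q(\theta-2\pi\nu,h)=f(q(\theta,h)),
\]
where $q$ and $\nu$ are real-analytic.
By (A1), $\nu$ is not constant, so we can choose a small $h_*>0$ with
$\nu(h_*)$ rational.
We continue $q$ and $\nu$ to a thin complex neighborhood of this circle and
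put $z=\exp(i\theta)$, $\lambda=\exp(2\pi i\nu)$, and $x=q$ or $x=\exp(kq)$.
$\bigtriangledown$

\subsection{Continuation of a resonant curve}

When $|\lambda|=1$, Eq.~(\ref{e:fun}) does not enlarge the annulus.
We therefore continue $x$ for complex $h$ first, and then return to $h_*$.

\begin{proposition}
\label{p:cont}
The function $x(\cdot,h_*)$ continues holomorphically to the complement of a
compact polar subset of the Riemann sphere.
\end{proposition}

$\bigtriangleup$
Shrink $D$ so that $1/\rho<|\lambda|^4<\rho$ on it.
Since $\lambda$ is nonconstant, $|\lambda(h)|>1$ on a nonempty open subset
of $D$.
Fix such an $h$.
Suppose that $x$ has been continued to $1/\rho<|z|<r$, with $r\geq\rho$,
outside a relatively closed polar set.
By (A2), $x^{-1}(E)$ is polar.
Therefore
\[
R(x(z/\lambda))-x(z/\lambda^2)\qquad\text{or}\qquad
R(x(z/\lambda))\,/\,x(z/\lambda^2)
\]
is holomorphic on $|\lambda|^2/\rho<|z|<|\lambda|\,r$ outside a relatively
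closed polar set.
It equals $x$ near $|z|=|\lambda|$.
The common domain is connected by (A2), so the two functions agree there,
and $r$ can be replaced by $|\lambda|\,r$.
We repeat this step, and do the same towards $z=0$ with $1/\lambda$ in place
of $\lambda$.
This continues $x(\cdot,h)$ to the plane outside a closed polar set.

Now apply (A4) on $D\times\{|z-1|<\varepsilon\}$.
It continues $x$ to $(D\times\CC)\setminus Z$, where $Z$ is closed and
pluripolar.
Remove from $Z$ the points across which $x$ extends.
A closed pluripolar set disconnects no domain, so
$(D\times\CC)\setminus Z$ is then a domain of holomorphy.

In the coordinate $w=1/(z-1)$, let $Z^*$ be the union of $Z$ and
$\{w=0\}$.
It is closed, its fibers $Z^*_h$ are uniformly bounded, and its complement in
$D\times\CC$ is pseudoconvex.
By (A5), $\log\mathrm{cap}\,Z^*_h$ is subharmonic or identically $-\infty$.
Almost every fiber of a pluripolar set is polar, so the second alternative
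holds.
In particular $Z^*_{h_*}$ is polar.
$\bigtriangledown$

\subsection{Degree of the force}

\begin{proposition}
\label{p:deg}
The function $R$ is rational, of degree at most two.
\end{proposition}

$\bigtriangleup$
Fix $h=h_*$ and let $\lambda^n=1$.
Let $P$ consist of $0$, $\infty$, the singular set of $x$, the set
$x^{-1}(E)$, and their images under all rotations $z\to\lambda^jz$.
It is compact and polar, and it misses the unit circle.
Its complement $Y$ is connected and invariant under these rotations.
Both sides of~(\ref{e:fun}) are holomorphic on $Y$, so they agree there.

Take the function given by (A3), with its pole at $z=1$, and average it over
the $n$ rotations.
Call the result $\varphi$, and put $g_r=\max(r-\varphi,0)$.
This function has compact support in $Y$, and
\[
\frac{1}{2\pi}\,\Delta g_r=\sigma_r-\delta,\qquad
\delta=\frac1n\sum_{j=1}^{n}\delta_{\lambda^j} .
\]
Here $\sigma_r$ is a positive measure, because $g_r$ is subharmonic away from
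the points $\lambda^j$.
It has mass one, because $g_r$ has compact support, and it is invariant under
$z\to\lambda z$.
For $y$ holomorphic on $Y$ define
\[
m_r(y)=\int\log(1+|y|)\,\dd\sigma_r .
\]
For both operations, $1+|y_1*y_2|\leq(1+|y_1|)(1+|y_2|)$.
Equation~(\ref{e:fun}) and the invariance of $\sigma_r$ thus give
\begin{equation}
\label{e:upper}
m_r(R\circ x)\leq2\,m_r(x).
\end{equation}

Let $\eta\geq0$ be a smooth area form on $\CC$ with compact support and mass
$|\eta|$.
Its logarithmic potential is smooth and differs from $|\eta|\log(1+|y|)$ by a
bounded function.
Green's formula therefore yields
\begin{equation}
\label{e:Jensen}
\int_Y g_r\;y^*\eta=|\eta|\,m_r(y)+O(1),\qquad r\to\infty .
\end{equation}
Since $g_r$ increases to $+\infty$ and $x$ is nonconstant, it follows that
$m_r(x)\to\infty$.

Suppose that $R$ takes some value three times, counted with multiplicity.
Then every value in a small disc is taken at least three times in one compact
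set $L\subset\CC\setminus E$.
Choose $\eta_0$ of mass one supported in this disc.
Choose a smooth cutoff $0\leq\chi\leq1$, equal to one on $L$, with compact
support in $\CC\setminus E$.
The form $\eta=\chi\,R^*\eta_0$ has mass at least three.
By~(\ref{e:Jensen}),
\[
3\,m_r(x)\leq\int_Y g_r\;x^*\eta+O(1)
\leq\int_Y g_r\,(R\circ x)^*\eta_0+O(1)=m_r(R\circ x)+O(1),
\]
which contradicts~(\ref{e:upper}).

So $R$ takes each value at most twice.
Let $w_0$ be a value taken the largest number of times.
All preimages of nearby values lie close to those of $w_0$.
Hence $1/(R-w_0)$ is bounded near $E\cup\{\infty\}$, and it extends across
this set by (A2).
Thus $R$ is meromorphic on the sphere.
$\bigtriangledown$

\subsection{Rational forces}

The circle $\K=h_*$ consists of fixed points of $\M^n$.
In the coordinates $(x_0,x_1)$ this map is now birational.
It is not the identity, because $\nu$ is not constant.
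The circle is analytic, so it lies on one irreducible algebraic curve, which
$\M$ maps birationally to itself.
Hence $\M$ induces an automorphism of the compact Riemann surface $X$ of this
curve.
The functions $x_j=x_0\circ\M^j$ are meromorphic on $X$, have a common degree
$N\geq1$, and satisfy~(\ref{e:rec}).

Let $W$ be the complex span of $1$, $S$ and $C$, with $k=0$ in case $(+)$.
In Appendix~\ref{a:rat} we deduce the following alternative from the
existence of $X$.
Either $f$ has the form~(\ref{e:fE}), or $\M$ has a nonconstant symmetric
invariant in $W\otimes W$.
In the first case $k$ is real by~(\ref{e:Ecoef}), since $f$ is real.

In the second case, up to a constant, the invariant is
\[
\xi\,[S(q)+S(p)]+\gamma\,[C(q)+C(p)]+\gamma'S(q)S(p)
+B\,[C(q)S(p)+S(q)C(p)]+A\,C(q)C(p).
\]
Its lowest homogeneous part is preserved by $(q,p)\to(p,a\,p-q)$.
The function $p+q$ is never preserved, $p\,q\,(p+q)$ is preserved only for
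$a=-1$, and $p^2q^2$ only for $a=0$.
The preserved quadratic forms are the multiples of $p^2-a\,p\,q+q^2$.
After normalization the invariant is therefore $\KS$, possibly with complex
parameters.
It is even in $q$ about $f(p)/2$, which forces $f=\fS$.

Since $f$ is real, the conjugate parameters give the same force.
If $\kappa$ were not real, $f'$ would have the independent periods $2\pi i/k$
and $2\pi i/\bar k$.
But $f'$ is a rational function of $\exp(kp)$, so it has finitely many poles
modulo the first period.
It would then have no poles and be constant, contrary to $\tau\neq0$.
So $\kappa$ is real, and $B$ and $A$ are real by~(\ref{e:bc}).
This proves Proposition~\ref{p:class}.

\section{\label{s:app}Applications of Suris map}

\subsection{Suris map and perturbation theory}

We say that $\tilde f$ approximates $f$ in {\it order $n$} if
$\tilde f-f=O(p^{n+2})$.
After the scaling $(q,p)\to\varepsilon\,(q,p)$ used in~\cite{ZNM}, the two
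maps then agree through $\varepsilon^n$.

\begin{proposition}
\label{p:third}
(a) If $b\,r_5\neq0$, exactly one Suris force approximates $f$ in third
order.
Its parameters are
\begin{equation}
\label{e:par}
B=-\frac{b}{r_3},\qquad
A_0=\frac{b^2-r_3\,c}{a\,r_3},\qquad
\kappa=\frac{12\,(d+B\,c+A_0\,b)}{r_5\,b},\qquad
A=A_0+\frac{a^2+2}{12}\,\kappa .
\end{equation}
For the original map, $\KS\circ\M-\KS=O(|\zeta|^6)$, where $\zeta=(q,p)$.

(b) Let $f$ be odd and $a^2\neq1$.
A real Suris force with $\fS-f=O(p^7)$ exists if and only if
\begin{equation}
\label{e:disc}
5\,c^2+\frac{4\,(4-a^2)(a\,e-c^2)}{a^2-1}\geq0 .
\end{equation}
It has $B=0$ and $A_0=-c/a$, and $\kappa$ is a root of
\begin{equation}
\label{e:quad}
a\,(4-a^2)\,\kappa^2+60\,c\,\kappa=\frac{720\,(a\,e-c^2)}{a\,(a^2-1)} .
\end{equation}
In this case $\KS\circ\M-\KS=O(|\zeta|^8)$.
\end{proposition}

$\bigtriangleup$
Equations~(\ref{e:bc}) and~(\ref{e:d}) are triangular in $B$, $A_0$ and
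$\kappa$, and~(\ref{e:par}) is their solution.
For odd $f$, Eq.~(\ref{e:bc}) gives $B=0$ and $A_0=-c/a$.
Then $\fS$ is odd, and it only remains to match $e$.
Equation~(\ref{e:e}) becomes~(\ref{e:quad}), whose discriminant is $720$
times the left side of~(\ref{e:disc}).
In both cases Proposition~\ref{p:inv} gives
\[
\KS\circ\M-\KS=\KS(p,f(p)-q)-\KS(p,\fS(p)-q),
\]
and the gradient of $\KS$ is $O(|\zeta|)$.
$\bigtriangledown$

In case (b) the two maps agree through degree six.
They therefore share the second twist coefficient, $\dd^2\nu/\dd J^2(0)$, as
well as the first.
Table~\ref{t:ord} compares these results with the earlier ones.

\begin{table}[h]
\begin{tabular}{lcc}
\hline\hline
Integrable one-lens model & $\quad$Generic force$\quad$ & Odd force\\\hline
McMillan sextupole or octupole~\cite{ZNM} & $O(p^3)$ & $O(p^5)$\\
Symmetric McMillan map~\cite{I,III} & $O(p^4)$ & $O(p^5)$\\
Suris map, Proposition~\ref{p:third} & $O(p^5)$ &
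$O(p^7)$ under~(\ref{e:disc})\\
\hline\hline
\end{tabular}
\caption{\label{t:ord}Error in the force for each integrable model.}
\end{table}

\subsection{Highest attainable order}

\begin{proposition}
\label{p:opt}
Let $f$ have $\tau\neq0$.
Consider its approximations by integrable single-valued forces.

(a) Suppose that
\begin{equation}
\label{e:gen}
3\,r_3\,(3a-2)^2\,c\neq2\,(14a^2+a-6)\,b^2 .
\end{equation}
If $b\,r_5\neq0$, the Suris force~(\ref{e:par}) is the only approximation of
third order.
One of fourth order exists only if $e$ has the value~(\ref{e:e}).
If $b\,r_5=0$, the third order is attainable only if $d=-B\,c-A_0\,b$.

(b) Suppose that $f$ is odd and $a^2\neq1$.
If~(\ref{e:disc}) fails, no approximation has error $O(p^6)$.
If it holds, at most two do, so the error $O(p^8)$ is attainable for at most
two values of the coefficient of $p^7$.
\end{proposition}

$\bigtriangleup$
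An approximation of order two or higher has the same $a$, $b$ and $c$ as $f$,
and hence the same nonzero twist.
By Proposition~\ref{p:class} it is a Suris force or an exceptional force.
Eliminating $k$ from~(\ref{e:Ecoef}) shows that every exceptional force
violates~(\ref{e:gen}).
The same formulas show that none has $b=d=0$.
Only Suris forces remain in both cases, and the claims follow from
Propositions~\ref{p:exp} and~\ref{p:third}.
$\bigtriangledown$

Note that $f$ itself need not be single-valued.
For the approximating force, single-valuedness is automatic when the
invariant is polynomial in momentum.
Indeed, let $\K=\sum_{j\leq m}K_j(q)\,p^j$ be nonconstant, with $K_j$
analytic and $K_m\not\equiv0$.
The identity $\K(q,p)=\K(p,\tilde f(p)-q)$ shows that $m\geq1$ and that $\K$
is a polynomial in both variables.
Its coefficient of $q^{m-1}$ is $\pm(m\,K_m\tilde f+K_{m-1})$, so $\tilde f$
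is rational.

As a first example, the quadratic H\'enon map, $f=a\,p+p^2$, has
\[
B=-\frac1{r_3},\qquad A_0=\frac1{a\,r_3},\qquad
\kappa=\frac{12}{a\,r_3\,r_5},\qquad
\fS-f=\frac{4a^4+20a^3+20a^2-10a-9}{5\,a\,r_3^2\,r_5^2}\;p^5+O(p^6).
\]
For all but finitely many $a$, its highest order is exactly three.
For the cubic H\'enon map, $f=a\,p+c\,p^3$ with $c\neq0$,
condition~(\ref{e:disc}) reads $(3a^2-7)/(a^2-1)\geq0$.
The McMillan octupole can thus be improved for $a^2<1$ and for $a^2\geq7/3$.
For $1<a^2<7/3$, no integrable single-valued force improves on its order.

\subsection{Nonlinear Twiss parameters of third order}

Take a linear lattice with phase advance $\Phi$ and a thin lens with kick
$F$, at a location with Twiss parameters $\alpha$ and $\beta$.
In terms of the position $x$ and slope $\dot x$, its one-turn map takes the
form~(\ref{e:MT}) with~\cite{ZNM}
\[
q=x,\qquad p=x\,(\cos\Phi+\alpha\sin\Phi)+\dot x\,\beta\sin\Phi,\qquad
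f(q)=2\,q\cos\Phi+\beta\sin\Phi\,F(q).
\]
Equation~(\ref{e:par}) converts the sextupole, octupole and decapole
strengths into three nonlinear Twiss parameters $B$, $A$ and $\kappa$.
The function $\KS$ replaces the Courant--Snyder invariant, and
Eq.~(\ref{e:nu}) gives the tune of the model.
The lattice itself becomes exactly integrable when the kick
$(\fS-f)/(\beta\sin\Phi)$ is added, and this correction starts at the
dodecapole.

The parameters stay bounded as the integer resonance is approached, that is,
as $a\to2$ with $b\neq0$ and the other nonlinear terms fixed.
The nearby unstable fixed point, used in~\cite{ZNM} to estimate the dynamic
aperture, is the simple root $p\approx(2-a)/b$ of $f(p)/p=2$.
An approximation of order $n$ changes this equation by $O(p^{n+1})$.
The Suris map therefore locates the point with relative error $O((2-a)^3)$,
against $O(2-a)$ and $O((2-a)^2)$ for the two McMillan models.

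\section{Summary}

We showed that exactly integrable one-lens approximations extend one order
beyond the symmetric McMillan map.
The additional parameter is the Suris frequency, and it is fixed by the
decapole component of the lens.
We also classified the integrable single-valued forces with nonzero twist.
It follows that the third order is generically the last one in this class.

Two limitations remain.
The estimates are local and are not uniform near the zeros of
$a\,r_3\,r_5\,b$.
The classification does not cover forces with general branch points, such as
algebraic ones, so optimality among all analytic germs is not proved here.

\appendix

\section{\label{a:tools}Quoted results}

\begin{itemize}
\item[(A1)] (Moser~\cite{SM}.)
Let an analytic area-preserving map have an elliptic fixed point with no
resonance of order four or less and a nonzero first twist coefficient.
Then every neighborhood of the point contains invariant Jordan curves around
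it, on which the map is conjugate to irrational rotations with infinitely
many different rotation numbers.

\item[(A2)] (See~\cite{Ran}.)
Countable unions of polar sets are polar, and so are their preimages under
nonconstant holomorphic functions on a domain.
A closed polar set does not disconnect a domain and is removable for bounded
holomorphic functions.

\item[(A3)] (Evans, see~\cite{Ran}.)
Let $P$ be a nonempty compact polar subset of the sphere and let
$z_0\in\CC\setminus P$.
There is a function, harmonic outside $P\cup\{z_0\}$, which tends to
$+\infty$ at $P$ and equals $\log|z-z_0|+O(1)$ near $z_0$.

\item[(A4)] (Sadullaev and Chirka~\cite{SC}, Theorem~1.)
Let $x(h,z)$ be holomorphic on a bidisc $D\times D'$.
Suppose that, for every $h$ in a nonpolar set, $x(h,\cdot)$ continues
holomorphically to the plane outside a closed polar set.
Then $x$ continues holomorphically to $(D\times\CC)\setminus Z$, with $Z$
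closed and pluripolar.

\item[(A5)] (Yamaguchi~\cite{Yam}, see also~\cite{Slo,Aup}.)
Let $Z^*\subset D\times\CC$ be relatively closed, with nonempty uniformly
bounded fibers $Z^*_h$ and pseudoconvex complement.
Then $\log\mathrm{cap}\,Z^*_h$ is subharmonic on $D$ or identically
$-\infty$.
\end{itemize}

\section{\label{a:rat}Rational forces with an invariant algebraic curve}

Here $R$ has degree one or two, and $f$ is nonlinear because $\tau\neq0$.
The functions $x_j$ on $X$ have degree $N$ and take every value on the
sphere.
Equation~(\ref{e:rec}) is symmetric under $j\to-j$.
So when one of $x_{\pm1}$ has a zero or a pole, we may assume that it is
$x_1$.

\subsection{Additive case}

A translation of $x$ replaces $R(x)$ by $R(x+t)-2t$ and preserves $W$.
We show that a translation brings $R$ to one of two forms, each of which has
an invariant in $W\otimes W$:
\[
\begin{array}{lll}
\text{(I)}&R=(\rho_1x+\rho_0)/(x^2-s^2),\qquad&
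\K=x^2y^2-s^2(x^2+y^2)-\rho_1\,x\,y-\rho_0\,(x+y),\\[0.15cm]
\text{(II)}&R=-x+\rho_1+\rho_0/x,&
\K=x\,y\,(x+y)-\rho_1\,x\,y-\rho_0\,(x+y).
\end{array}
\]
If $\deg R=1$, a translation gives $R=\rho_1/(x-s)$, which is of form (I).

Let $\deg R=2$.
Then $x_{j+1}+x_{j-1}$ has $2N$ poles, so {\it $x_{j-1}$ and $x_{j+1}$ have
no common pole}.
There are three possibilities.
\begin{itemize}
\item {\it $R$ is a polynomial.}
At a pole of $x_0$ of the highest order, $R(x_0)$ has a pole of higher order
than any pole of $x_{\pm1}$.
This is impossible.

\item {\it $R$ has a simple pole at infinity.}
Translate so that $R=\ell\,x+\rho_1+\rho_0/x$, with $\ell\rho_0\neq0$.
At a zero of $x_0$ we may assume that $x_1$ has a pole.
Then $x_2=\ell\,x_1+\rho_1+o(1)$ has a pole, so $x_3$ and $x_4$ are finite.
Since $R(x_3)=x_4+x_2$ has a pole, $x_3$ vanishes.
On the other hand,
\[
x_3=(\ell^2-1)\,x_1+(\ell+1)\,\rho_1+o(1).
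\]
So either $\ell=-1$, which is (II), or $R=x+\rho_0/x$.
In the latter case the fixed points satisfy $x^2=\rho_0$ and have $a=R'=0$,
which is excluded.

\item {\it $R$ is finite at infinity.}
Translate so that $R(\infty)=0$, and let $s_1,s_2$ be the poles, possibly
equal.
At a point where $x_0=s_i$ we may assume that $x_1$ has a pole.
There $x_2=-s_i$ and $x_3$ is finite, so $R(x_2)=x_3+x_1$ has a pole.
Thus $-s_i\in\{s_1,s_2\}$ for both $i$.
Hence $s_1+s_2=0$, which is (I).
\end{itemize}

\subsection{Multiplicative case}

Here $R(1)=1$, $R'(1)=a$, and $R$ is not a monomial.
Write $R=U/V$, with $U=U_2x^2+U_1x+U_0$ and $V=V_2x^2+V_1x+V_0$.
If $U_2=V_0$, the symmetric function
\[
\K=V_2\,x\,y+V_1\,(x+y)+V_0\left(\frac xy+\frac yx\right)
+U_1\left(\frac1x+\frac1y\right)+\frac{U_0}{x\,y}
\]
lies in $W\otimes W$.
It depends on $x$ only through $x\,V(y)+U(y)/x$, so it is an invariant.
If $\deg R=1$, we obtain $U_2=V_0$ by multiplying the linear numerator and
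denominator by $V_0\,x+U_1$.

It remains to treat $\deg R=2$ with $U_2\neq V_0$, where $U$ and $V$ are
coprime.
The substitution $x\to1/x$, that is $k\to-k$, exchanges $U_i$ with $V_{2-i}$.
We call it {\it inversion}.
At a given point of $X$ let $v_j$ be the order of $x_j$, positive at a zero
and negative at a pole.
The product $x_{j+1}x_{j-1}$ has $2N$ zeros, so no cancellation occurs:
\begin{equation}
\label{e:sign}
v_{j-1}\,v_{j+1}\geq0 .
\end{equation}

Suppose first that $V_0=0$, so that $R(0)=\infty$ and $R(\infty)\neq0$.
At a zero of $x_0$ we may assume $v_1<0$.
Then $v_0+v_2\leq0$, which contradicts $v_0>0$ and~(\ref{e:sign}).
So $V_0\neq0$, and $U_2\neq0$ by inversion.

Next suppose that $U$ has a root $s\neq0$.
At a point where $x_0=s$ we may assume $v_1>0$.
\begin{itemize}
\item {\it $U_0\neq0$.}
At this point $x_2=R(0)/s$, and $v_3\geq0$ by~(\ref{e:sign}).
So $R(x_2)=x_3\,x_1$ vanishes.
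The involution $s\to R(0)/s$ therefore permutes the roots $s_1,s_2$ of $U$.
Now $R(0)=U_0/V_0$ differs from $s_1s_2=U_0/U_2$.
Hence the roots are distinct and both are fixed.
This gives $s_2=-s_1$ and $R(0)=-s_1s_2$, that is, $U_1=0$ and $U_2=-V_0$.

\item {\it $U_0=0$.}
Then $s=-U_1/U_2$, and $R(x)\sim r\,x$ at zero, with $r=U_1/V_0$.
So $x_2\sim r\,x_1/s$ vanishes, and $x_3=r^2/s$ at the point.
By~(\ref{e:sign}) $v_4\geq0$, so $R(x_3)=x_4\,x_2$ vanishes.
Hence $r^2=s^2$, and again $U_2=-V_0$.
\end{itemize}
Thus $U_2=-V_0$ and $U_1U_0=0$ whenever $U\neq U_2\,x^2$.
By inversion, $U_2=-V_0$ and $V_1V_2=0$ whenever $V\neq V_0$.
At least one of these applies, since $R$ is not a monomial, and in the
omitted cases the products vanish trivially.
Using $R(1)=1$ we arrive at
\[
R=\frac{x^2+(\mu-2)\,x^i}{\mu\,x^l-1},\qquad
a=\frac{2+i\,(\mu-2)-l\,\mu}{\mu-1},\qquad
i\in\{0,1\},\quad l\in\{1,2\}.
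\]
The pairs $(i,l)=(1,1)$ and $(0,2)$ give $a=0$ and $a=-2$, which are
excluded.
Inversion takes $(0,1)$ to $(1,2)$.
For $(1,2)$ we get $\mu=a/(a+1)$, which is the exceptional
force~(\ref{e:fE}).

\begin{thebibliography}{99}

\bibitem{CS} E.~D.~Courant and H.~S.~Snyder, Ann. Phys. {\bf 3}, 1 (1958).

\bibitem{McM} E.~M.~McMillan, A problem in the stability of periodic systems,
in {\it Topics in Modern Physics: A Tribute to E.~U.~Condon} (1971), p.~219.

\bibitem{ZNM} T.~Zolkin, S.~Nagaitsev and I.~Morozov, McMillan map and
nonlinear Twiss parameters, arXiv:2204.12691.

\bibitem{I} T.~Zolkin, S.~Nagaitsev and I.~Morozov, Dynamics of McMillan
mappings I. McMillan multipoles, arXiv:2405.05652.

\bibitem{III} T.~Zolkin, S.~Nagaitsev, I.~Morozov and S.~Kladov, Dynamics of
McMillan mappings III. Symmetric map with mixed nonlinearity,
arXiv:2410.10380.

\bibitem{GI} T.~Zolkin, S.~Nagaitsev, I.~Morozov and S.~Kladov, Geometry of
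almost-conserved quantities in symplectic maps. Part I, arXiv:2505.07223.

\bibitem{GII} T.~Zolkin, S.~Nagaitsev, I.~Morozov and S.~Kladov, Geometry of
almost-conserved quantities in symplectic maps. Part II, arXiv:2505.07224.

\bibitem{LXHN} Y.~Li, D.~Xu, Y.~Hao and S.~Nagaitsev, Construction of
approximate invariants across nonlinear resonances, arXiv:2610.06462.

\bibitem{Suris} Yu.~B.~Suris, Integrable mappings of the standard type,
Funct. Anal. Appl. {\bf 23}, 74 (1989).

\bibitem{FT} C.~Fierobe and D.~Tsodikovich, Rigidity of the Suris' potential
in the Frenkel--Kontorova model, arXiv:2601.15058.

\bibitem{CGM} A.~Cima, A.~Gasull and V.~Ma\~nosa, Non-integrability of
measure preserving maps via Lie symmetries, arXiv:1503.05348.

\bibitem{CMS} C.~Carminati, S.~Marmi and D.~Sauzin, There is only one KAM
curve, Nonlinearity {\bf 27}, 2035 (2014).

\bibitem{OAI} OpenAI, Rigidity of smooth billiards with a continuous caustic
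collar, preprint (2026), github.com/openai/math.

\bibitem{AHH} M.~J.~Ablowitz, R.~Halburd and B.~Herbst, On the extension of
the Painlev\'e property to difference equations, Nonlinearity {\bf 13}, 889
(2000).

\bibitem{GRP} B.~Grammaticos, A.~Ramani and V.~Papageorgiou, Phys. Rev. Lett.
{\bf 67}, 1825 (1991).

\bibitem{Hal} R.~G.~Halburd, Proc. R. Soc. A {\bf 473}, 20160831 (2017).

\bibitem{HBQC} F.~A.~Haggar, G.~B.~Byrnes, G.~R.~W.~Quispel and H.~W.~Capel,
Physica A {\bf 233}, 379 (1996).

\bibitem{KYH} K.~Kimura, H.~Yahagi, R.~Hirota, A.~Ramani, B.~Grammaticos and
Y.~Ohta, A new class of integrable discrete systems, J. Phys. A {\bf 35},
9205 (2002).

\bibitem{IR} A.~Iatrou and J.~A.~G.~Roberts, Nonlinearity {\bf 15}, 459
(2002).

\bibitem{SM} C.~L.~Siegel and J.~K.~Moser, {\it Lectures on Celestial
Mechanics} (Springer, 1971), \S\S32--34.

\bibitem{Ran} T.~Ransford, {\it Potential Theory in the Complex Plane}
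(Cambridge University Press, 1995), Chs.~3 and~5.

\bibitem{SC} A.~S.~Sadullaev and E.~M.~Chirka, On continuation of functions
with polar singularities, Math. USSR-Sb. {\bf 60}, 377 (1988).

\bibitem{Yam} H.~Yamaguchi, J. Math. Kyoto Univ. {\bf 13}, 417 (1973).

\bibitem{Slo} Z.~S{\l}odkowski, Analytic set-valued functions and spectra,
Math. Ann. {\bf 256}, 363 (1981).

\bibitem{Aup} B.~Aupetit, {\it A Primer on Spectral Theory} (Springer, 1991),
Ch.~VII.

\end{thebibliography}

\end{document}
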